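# The Exact Boundary of Acceptable Defectiveness: When the Surface Code Keeps Its Threshold under Heterogeneous Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Palmer and Smith suggest that a large surface code can retain one qubit with error rate up to 0.75, and that Gaussian variation among the other qubits matters little. We determine which distributions of defects can be retained at a small constant density. We treat the unmodified rotated surface code under static circuit-level noise, with optimal decoding. For a measurement qubit with error rate $p_i$, let $\xi=\log(1/|1-2p_i|)$. We prove that a threshold exists if and only if

$$\int_0^\infty t^{1/3}\Pr(\xi>t)^{2/3}\,dt<\infty .$$

The integral also determines the logarithm of the threshold up to constant factors. When it is finite and the background noise is low, logical errors are exponentially rare in the distance, even with a constant fraction of data qubits at rate 0.75. When it diverges, every decoder fails after a number of rounds that does not grow with the distance.

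## I. Introduction

The surface code (SC) protects a logical qubit by repeatedly measuring local parity checks on a planar array [2], [3]. Its usual threshold theorem assumes that every component is good. A large fabricated array will contain poor qubits, and these remain poor from one round to the next. A designer must decide which of them to remove.

Palmer and Smith [1] call the dividing line a *boundary of acceptable defectiveness* (BAD). They estimate it by simulating single defects and Gaussian noise distributions at distances up to 17. A fixed fabrication process, however, produces a number of defects proportional to the area of the chip. These form arbitrarily large clusters, and their effects accumulate over time.

This work locates the boundary in that regime. Its contributions are:

- **A threshold with the defects left in place.** We prove exponential error suppression for a constant density of defects, without changing the syndrome circuit.
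- **A matching converse for every decoder.** Together, the two bounds give a necessary and sufficient condition on the defect distribution.
- **A scaling law for the BAD.** At defect density $\rho$ and background rate $p$, the boundary for $T$ rounds lies at $\min(\xi,\log T)=\Theta(\rho^{-1/2}\log(1/p))$.

## II. Background

### A. The Surface Code

We use the distance-$d$ rotated SC with its standard four-layer CX schedule. Qubits occupy distinct points of $\mathbb Z^2$ in a square of side $2d$. A memory experiment prepares the data in the $Z$ basis, runs $T$ rounds, and measures the data.

A *site* is the position of a $Z$-measurement qubit. The *detector* $(v,t)$, for $0\le t\le T$, is the parity of the outcomes at site $v$ in rounds $t$ and $t+1$. Preparation and final readout supply rounds $0$ and $T+1$. A decoder receives all detectors of both types and the error rates of the chip. It predicts whether the logical observable was flipped. We write $\varepsilon(d,T)$ for the least failure probability of any decoder on a given chip.

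### B. Previous Work

The closest work is [1], which extends the numerical study of Carroll et al. [4]. Aitchison et al. [5] use replica arguments and simulations to approximate the threshold under disordered noise by an average entropy. Their sub-threshold bounds assume rates drawn independently for each fault mechanism, which excludes static defects. Sriram et al. [6] study extended rare regions through statistical mechanics and numerics.

A second line of work removes defects. Strikis, Benjamin and Brown [7] prove a threshold for phenomenological noise using a modified measurement schedule. Circuit-level and hardware studies include [8], [9]. Auger et al. [10] argue that merely disabling faulty checks leaves only a pseudo-threshold, and Hastings [11] gives a toy model of error growth when superstabilizers are not measured. To our knowledge, no earlier work characterizes the defect distributions that the unmodified circuit tolerates.

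The integral in our criterion is due to Baslingker, Spivak and Virág [12], who showed that it governs greedy lattice paths and last-passage percolation. Our contribution is to prove that it governs decoding. We also draw on multiscale clustering [13], Klein's treatment of columnar disorder [14], Jones's square sums for curves [15], signed inverses of noise channels [16], erasure percolation [17], and the Majorana edge mode of the Ising chain [18].

## III. From Homogeneous to Heterogeneous Noise

Under weak homogeneous noise of rate $p$, path counting gives $\varepsilon(d,T)\le Tp^{\Omega(d)}$ [2]. We instead use the model of [1], with the placement of single-qubit noise made explicit. Qubit $i$ has a fixed rate $p_i\in[0,3/4]$, and the following faults are independent:

- An $X$ flip of probability $p_i$ follows each reset and precedes each measurement.
- Depolarizing noise of rate $p_i$ accompanies each Hadamard gate, and acts on each data qubit between rounds.
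- Two-qubit depolarizing noise of rate $1.2(p_i+p_j)/2$ accompanies each CX gate.

The rates are drawn once, independently. Those of the $Z$-measurement qubits have a common law that does not depend on $d$. Define the *blindness* of such a qubit, and the size of its law, by

$$\xi=\log\frac1{|1-2p_i|},\qquad \|\xi\|=\Big(\int_0^\infty t^{1/3}\Pr(\xi>t)^{2/3}\,dt\Big)^{3/4}.$$

Either may be infinite.

**Theorem 1.** *There are absolute constants $c_0,C_0>0$ with the following properties.*

*(a) Fix $T_*\in[3,\infty]$ and $0<p\le c_0$. Suppose that $\Pr(p_i>p)\le c_0$ for every qubit, and that*
$$\|\min(\xi,\log T_*)\|\le c_0\log(1/p).$$
*Then, with probability tending to one as $d\to\infty$, the chip satisfies $\varepsilon(d,T)\le Tp^{c_0d}$ for all $T\le T_*$.*

*(b) Suppose that every data qubit has rate at least $p$, where $0<p\le1/2$, and that*
$$\|\xi\|\ge C_0\log(1/p).$$
*Then there is a $T_0$, independent of $d$, such that $\inf_{T\ge T_0}\varepsilon(d,T)\to1/2$ in probability.*

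Below, $c$ and $C$ denote positive absolute constants that may change between occurrences.

## IV. Analytical Framework

Subsections B and C prove part (a): a random chip has sparse clusters of defects, and every such chip can be decoded. Subsection D proves part (b).

### A. Building the Decoding Graph

The *bias* of a flip of probability $u$ is $|1-2u|$. Biases multiply when independent flips are added. By subtracting known flips, we may assume that all flip probabilities are at most $1/2$.

A $k$-qubit depolarizing channel of rate $u\le1-4^{-k}$ is a composition of independent Pauli flips [19], each with bias $(1-u/(1-4^{-k}))^{2/4^k}$. Every CX rate is at most $0.9$, so its flips have bias at least $0.04^{1/8}$.

In the standard circuit, each flip changes at most two $Z$ detectors [3]. Combining flips with the same effect gives a bounded-degree graph with independent edges. There is a constant $a\ge1$ such that every edge has spatial length at most $a$ and lies within distance $a$ of the qubits that cause it. Edges span at most one time step.

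Flips of a single detector occur only at the left and right sides. A *configuration* $E$ is a set of two-detector edges, and $\partial E$ is its syndrome. Suppose that a set $V$ of sites contains those along the left side and none along the right. Then the logical flip is the sum of the detectors in $V$ and the parity of $E$ across the boundary of $V$.

Only CX faults and the reset and readout faults of $Z$-measurement qubits contribute to edges between different times. Single-qubit data faults give edges within one time layer. Single-qubit faults on $X$-measurement qubits change no $Z$ detector.

Set

$$q=\sqrt p,\qquad \lambda=\log(1/q),\qquad K=10^4a,\qquad \delta=\frac1{100K},\qquad r_j=2^j .$$

Call qubit $i$ a *defect* if $p_i>p$. An edge to which no operation on a defect contributes has probability at most $Cp\le q$.

### B. Clustering the Defective Qubits

A chip is *sparse* if there are increasing numbers $s_j\ge r_j/\delta$ and disjoint sets of sites, called *clusters*, with the properties below. Each cluster $B$ has an *anchor* point and a *level* $j$. We write $r(B)=r_j$ and $s(B)=s_j$.

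- **(S1)** We have $r(B)\ge\max(K,|B|^2)$ and $s(B)\le d/5$. The cluster lies within distance $r(B)$ of its anchor.
- **(S2)** Distinct clusters $B,B'$ are at distance at least $\min(s(B),s(B'))$.
- **(S3)** On every curve of length at most $L$, the clusters anchored on the curve with $s(B)\le L$ satisfy $\sum r(B)\le\delta L$.
- **(S4)** Every edge has probability at most $q$ unless it is *internal*, meaning that both ends lie in one cluster. For each $B$, either $q^{-r(B)}\ge T_*$, or the internal edges crossing any half-integer time have bias product at least $q^{r(B)}$.

**Proposition 2.** *Under the hypotheses of Theorem 1(a), the chip is sparse with probability tending to one.*

Condition (S3) is a greedy-path bound of the kind proved in [12], but it must hold at every place and scale. We enforce it by merging clusters that lie too densely along a nearly straight curve.

For a 1-Lipschitz curve $\gamma$ and a dyadic interval $J$, let $b_J$ be the distance between $\gamma(\text{midpoint of }J)$ and the average of its two endpoint values. Define

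$$\mathcal E_\ell(\gamma)=\sum_J\min\Big(\frac{|J|}{\ell},\frac{\ell}{|J|}\Big)^{1/2}\frac{b_J^2}{|J|}.$$

**Lemma 3.** *Let $\ell,m$ be powers of two, let $1\le w\le\ell\le2m^{10}w$, and let $H\ge m$ be an integer. There are at most $e^{CH}$ sets, each with at most $CH\ell w$ lattice points, with the following property. If a 1-Lipschitz curve $\gamma:[0,m\ell]\to\mathbb R^2$ passes through the origin and $\mathcal E_\ell(\gamma)\le Hw^2/\ell$, then one of the sets contains all its lattice points.*

*Proof.* Round the points $\gamma(k\ell)$ to $w\mathbb Z^2$, and record them from coarse to fine. The two endpoints have at most $(Cm\ell/w)^4\le e^{CH}$ possibilities.

For $|J|=2^i\ell$ with $i\ge1$, the rounded midpoint is at distance $y_Jw$ from the average of the rounded endpoints, where $y_J\le2+b_J/w$. Hence

$$\sum_J\log(1+y_J)\le\sum_J\big(Ci+4^{-i}b_J^2/w^2\big)\le CH.$$

Given the endpoints, the sum of $\prod_J(1+y_J)^{-3}$ over all possible records is at most $C^m$. Thus at most $e^{CH}$ records occur.

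On a dyadic interval $I$ of length $\ell$, the deviation of $\gamma$ from its chord is at most

$$e_I=\sum_{i\ge0}\ \max_{J\subset I,\ |J|=2^{-i}\ell}b_J .$$

Cauchy–Schwarz gives $\sum_Ie_I^2\le C\ell\,\mathcal E_\ell(\gamma)$. So the integers $u_I=1+\lceil e_I/w\rceil$ satisfy $\sum u_I^2\le CH$, and they have at most $e^{CH}$ possibilities. The $u_Iw$-neighborhoods of the rounded chords cover $\gamma$. They contain at most $C\ell w\sum u_I^2$ lattice points. ∎

*Proof of Proposition 2.* Replace $\xi_i$ by $\min(\xi_i,\log T_*)$, and put $\xi_i=0$ for all qubits other than $Z$-measurement qubits. We partition the defects into *groups*, each anchored at one of its defects. For a large constant $C_1$, a group with $n$ defects and level $k$ will satisfy

$$r_k\ge C_1n^2,\qquad r_k\ge C_1\sum_i(1+\xi_i/\lambda),\qquad r_k\ge C_1+\text{diameter}.\tag{1}$$

Initially each defect is its own group, at the least level that satisfies (1).

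**Scales.** The probability that a qubit starts at level $k$ is at most

$$\pi_k=\min\big\{c_0,\ \Pr\big(\xi>\lambda(r_k/(2C_1)-1)\big)\big\}.$$

Put $\beta_k=3\sum_i2^{-|i-k|/2}4^i\pi_i$. Consecutive $\beta_k$ differ by a factor of at most $\sqrt2$. Comparing the dyadic sum with the integral gives

$$\eta:=\sum_k\beta_k^{2/3}\le C\big(c_0^{2/3}+(\|\xi\|/\lambda)^{4/3}\big).$$

The choice of $c_0$ therefore makes $\eta$ as small as we need. Define

$$s_j=r_j\beta_j^{-1/15},\qquad w_j=\eta^{-1/4}r_j\beta_j^{-1/3}.$$

Let $\ell_j$, $m_j$ and $2^{\Delta_j}$ be the least powers of two that are at least $\eta^{1/4}r_j\beta_j^{-2/3}$, $\beta_j^{-1/30}$ and $100\beta_j^{-1/15}$, respectively. Lemma 3 applies to $\ell_j,m_j,w_j$, and $\ell_jw_j\le2r_j^2/\beta_j$. The $s_j$ grow geometrically, and no value occurs more than twice among the $\ell_j$.

**Merging.** For $j=0,1,\dots$, perform two steps.

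1. Call two groups of level at least $j$ neighbors if one has level $j$ and their distance is at most $2s_j$. Choose a maximal matching. Add each unmatched level-$j$ group that has a neighbor to that neighbor's pair. Each resulting collection has a leader of highest level $k$ and $m\ge1$ followers of level $j$, all within $6s_j$ of the leader. Merge it into a group of level $k+m\Delta_j$, keeping the leader's anchor.
2. A *crowd* consists of $N=C_2H$ remaining level-$j$ groups whose anchors lie on a translate of a curve from Lemma 3, with parameters $\ell_j,m_j,w_j,H$. Here $C_2$ is a large integer. Choose a maximal disjoint family of crowds. Merge each into a group of level $j+N$, keeping one anchor.

Both steps preserve (1). For a crowd, this uses that its diameter is at most $Cm_j^{21}r_j$ and that $N\ge m_j$ is large. The process terminates because each merge reduces the number of groups.

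After stage $j$, the level-$j$ groups never change. They contain no crowd, and each is farther than $2s_j$ from every other group of level at least $j$.

**Probability of a group.** Specify a possible group $g$ by its anchor, level and set of defects. We maintain weights $f(g)$ such that any disjoint $g_1,\dots,g_b$ are all present with probability at most $\prod_if(g_i)$. For each anchor we also maintain

$$\sum_{g:\ \text{level }k,\ n\text{ defects}}f(g)\le\iota(k,n):=\beta_k4^{-k}n^{-2}e^{-\kappa n}.\tag{2}$$

By independence, both hold initially with $\kappa=1$.

After a step, add to $f(g)$ the product of the constituent weights, summed over all ways of forming $g$ in that step. Disjoint groups have disjoint constituents, so the product bound persists. To check (2), we use

$$\sum_{n_0+\dots+n_m=n}\prod_in_i^{-2}\le C^mn^{-2},\qquad \beta_k4^{-k}\le8^{b}\beta_{k+b}4^{-k-b}.$$

In step 1, each follower has at most $Cns_j^2$ possible anchors. The added weight is at most

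$$\iota(k,n)\sum_{m\ge1}\frac{(Cns_j^2\,\beta_j4^{-j}\,8^{\Delta_j})^m}{m!}\le\iota(k,n)\big(e^{Cn\beta_j^{2/3}}-1\big).$$

In step 2, the new level $k$ determines $N$ and $H$. By Lemma 3, the added weight is at most

$$\iota(k,n)\,C^Ne^{CH}\frac{(CH\ell_jw_j\beta_j4^{-j})^{N-1}}{(N-1)!}\le\iota(k,n)e^{-N}\le\iota(k,n)\beta_j^{2/3},$$

once $C_2$ is large. Thus stage $j$ lowers $\kappa$ by at most $C\beta_j^{2/3}$. For small $\eta$, we have $\kappa\ge0$ throughout.

By (2), a level-$k$ group exists with probability at most $Cd^2\beta_k4^{-k}=Cd^2\beta_k^{13/15}/s_k^2$. Since $\beta_k\to0$, the sum of these bounds over $s_k>d/5$ tends to zero.

**Sparseness.** The cluster of a group consists of the sites within distance $a$ of its defects. Conditions (S1) and (S2) follow. By Subsection A, the internal edges crossing a given time have bias product at least $\exp(-\sum_i(C+2\xi_i))$, provided that no $\xi_i$ in the group was truncated. If one was truncated, (1) gives $q^{-r(B)}\ge T_*$. This proves (S4).

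For (S3), parametrize the curve by arc length and extend it by a constant. For each $j$ with $s_j\le L$, split it into pieces of duration $m_j\ell_j$. As there is no crowd, a piece contains at most $C(m_j+\ell_j\mathcal E_{\ell_j}/w_j^2)$ level-$j$ anchors. Therefore

$$\sum r(B)\le C\sum_{j:\,s_j\le L}\Big(\frac{r_j}{\ell_j}L+r_jm_j+\frac{r_j\ell_j}{w_j^2}\mathcal E_{\ell_j}(\gamma)\Big).$$

We have $\sum r_j/\ell_j\le\eta^{3/4}$, $r_jm_j\le2\eta^{1/20}s_j$ and $r_j\ell_j/w_j^2\le2\eta^{3/4}$. Bessel's inequality for the Haar coefficients of $\gamma'$ gives $\sum_Jb_J^2/|J|\le L$, so $\sum_j\mathcal E_{\ell_j}(\gamma)\le CL$. The total is at most $C\eta^{1/20}L\le\delta L$. ∎

### C. Decoding through the Clusters

**Proposition 4.** *If $q$ is below an absolute constant, every sparse chip with $d\ge10K$ satisfies $\varepsilon(d,T)\le Cd^2Tq^{15d/K}$ for all $T\le T_*$.*

Propositions 2 and 4 imply Theorem 1(a). Ordinary path counting can diverge inside a cluster. We instead track only the parity of the error strings that run through the cluster in time. Each time window gives weak evidence about this parity, and a majority over many windows gives strong evidence.

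*Proof.* A vertex is *healthy* if its site is in no cluster. An edge is *bulk* if both ends are healthy. An *attachment* of $B$ joins $B$ to a healthy vertex, called a *rim vertex*. Its time is the time of its end in $B$. By (S2), every edge is bulk, internal or an attachment.

For a cluster with $r=r(B)$, put $\sigma=q^{-r}$. Divide time into *windows* of length $20\lceil\sigma\rceil$, centered at $t_k=20\lceil\sigma\rceil k-\frac12$. Group these into *blocks* of $\lceil\sigma^5\rceil$ windows. A block has length at most $q^{-7r}$ and carries one *alarm*.

Bulk edges and alarms are *elements*. Each has a weight and a space-time cylinder:

| Element | Weight | Cylinder |
|---|---|---|
| Bulk edge | $1$ | Radius $a$ and half-height $1$ about one end |
| Alarm | $100r$ | Radius $4Kr$ about the anchor, over its block and both adjacent blocks |

A configuration *marks* its bulk edges. It also marks some alarms, by a rule that we define by induction on the level.

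Given up to three configurations, let $G_j$ be the following graph. Its nodes are the healthy vertices and the alarms of level below $j$ marked by any of the configurations. It contains every marked bulk edge. Each of its alarms is joined to the rim vertices in its block, and to marked alarms in adjacent blocks of the same cluster.

For a pair of configurations write $D=E+E'$. The induction proves two claims.

- **(A)** The mark on an element depends only on edges inside its cylinder, and has probability at most $q^{\text{weight}}$.
- **(N$_j$)** Let $\Gamma$ be a component of $G_j(E,E')$. Suppose that $\partial D=0$ on $\Gamma$ and on the cylinders of its alarms. Then $D$ has an even number of attachments from $\Gamma$ to each cluster of level below $j$.

Claim (A) holds for bulk edges, and (N$_0$) is empty.

**Step 1: Quiet vertices.** Let $x\ge1$. Let $Q(z,x)$ be the cylinder about a healthy vertex $z$ with radius $Kx$ and half-height $q^{-x}$. The *$x$-small* elements are the bulk edges and the alarms with $s(B)\le2Kx$. These alarms have $r(B)\le x/50$.

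A *route* is a sequence of $x$-small elements whose cylinders are disjoint and meet $Q(z,x)$. In addition, when the cylinders are tripled about their centers, the first must contain $z$, consecutive ones must meet, and the last must extend outside $Q(z,x)$.

Call $z$ *$x$-quiet* for $E$ if $E$ marks less than a third of the weight of every route. Assuming (A) for $x$-small elements, this event depends only on edges in the doubled cylinder $2Q(z,x)$. We claim that

$$\Pr(z\text{ is not }x\text{-quiet})\le q^{150x}.\tag{3}$$

First, every route has weight $W\ge Kx/(12a)$. If it exits in time, it has at least $q^{-x+7x/50}/9\ge Kx$ elements. If it exits in space, draw the planar polygon from $z$ through the cylinder centers to a point outside, and erase loops between repeated clusters. Let $L\ge Kx$ be its length and $m$ the number of bulk edges that remain. By (S3), applied with $2L$,

$$L\le6am+24K\sum r(B)\le6am+L/2 .$$

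This proves the weight bound.

Next, treat the bulk edges as one more level. The tripled cylinder of an element of weight $u$ meets those of at most $q^{-u/10}$ elements of any given level. Indeed, (S2) bounds this number by $C$ for equal or higher levels. For lower levels, the volume bound is $CK^2r^2q^{-7r}$. Likewise, there are at most $C$ first elements per level.

Marks on a route are independent. A route with $n$ elements has a third of its weight marked with probability at most $2^nq^{W/3}$. Since $\frac13-\frac1{10}=\frac15+\frac1{30}$, the union bound is

$$Cq^{Kx/(60a)}\sum_{n\ge1}\Big(2q^{1/30}+\sum_j2q^{10r_j/3}\Big)^n\le q^{150x}.$$

Now suppose that $z$ is $x$-quiet for each of three configurations. Then its component among their marked $x$-small elements lies in $Q(z,x)$, cylinders included. Otherwise, take a chain of marked elements from $z$ to the first one whose cylinder extends outside. Select disjoint cylinders from it greedily, largest first. Their triples cover the chain, so some of them form a route. One configuration marks at least a third of its weight, which is a contradiction.

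If $z$ is a rim vertex of a level-$j$ cluster $B$ and $x\le r(B)$, the same conclusion holds in $G_j$. The $x$-small alarms all have level below $j$. Any other cluster with a rim vertex in $Q(z,x)$ is within $2Kx$ of $B$, so its alarms are $x$-small by (S2). In particular, the component is attached only to $B$ and to lower-level clusters.

**Step 2: Flux through a cluster.** Assume (A) below level $j$, and assume (N$_j$). Fix a cluster $B$ of level $j$.

Call a component of $G_j(E,E')$ *short* if it contains a rim vertex of $B$ that is $r$-quiet for both configurations. It spans at most $2\sigma$ in time. If it satisfies the hypothesis of (N$_j$), then

$$D\text{ has an even number of attachments from the component to }B.\tag{4}$$

To see this, sum $\partial D$ over its vertices. The total number of attachments is even, and (N$_j$) accounts for all clusters other than $B$.

Let $Y_k$ be the cylinder of radius $3Kr$ about the anchor and half-height $5\sigma$ about $t_k$. Call a rim vertex *central* if it is within time $\sigma+1$ of $t_k$. A configuration is *usable* if all central rim vertices are $r$-quiet.

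For usable $E,E'$ with equal syndromes on $Y_k$, let $\phi_k(E,E')$ be the parity of $D$ on the following edges:

- the internal edges of $B$ that cross $t_k$;
- the attachments of $B$ before $t_k$ whose components in $G_j(E,E')$ contain a central rim vertex.

Usability and $\phi_k$ depend only on edges that meet $Y_k$. For three usable configurations with the same syndrome there,

$$\phi_k(E,E')+\phi_k(E',E'')+\phi_k(E,E'')=0.\tag{5}$$

To prove (5), compute each term using the components of $G_j(E,E',E'')$. By Step 1, those with a central rim vertex lie in $Y_k$, span at most $2\sigma$, and are attached only to $B$ and lower-level clusters. They are unions of pair components, each of which satisfies (4) by the same argument.

A newly included pair component has no central rim vertex. Its attachments therefore lie on one side of $t_k$, and it contributes zero. So the three terms are unchanged. They are now parities on one common edge set, and they sum to zero.

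By (5), the usable configurations with a given syndrome on $Y_k$ split into at most two classes, with $\phi_k=0$ within a class. Set $\chi_k=1$ on the likelier class, $\chi_k=-1$ on the other, and $\chi_k=0$ on unusable configurations. Break ties arbitrarily.

*The alarm of a block is marked if some rim vertex in the block is not $r$-quiet, or if $\sum_k\chi_k\le0$ over its windows.* This rule depends only on edges in the alarm's cylinder. Blocks far outside $[0,T]$ contain no edges and are never marked.

**Step 3: Alarms are rare.** We show that $\mathbb E\chi_k\ge\sigma^{-2}$. Put $h=4|B|/q$. Let $S$ consist of the internal edges of $B$ crossing $t_k$ and the attachments of $B$ with times in $[t_k-h,t_k]$. Their biases $\theta_e$ satisfy

$$\prod_{e\in S}\theta_e\ge q^r(1-2q)^{C|B|h}\ge q^re^{-Cr}\ge2\sigma^{-2}.\tag{6}$$

This uses (S1) and (S4). If $\sigma\ge T_*$, no edge crosses any $t_k$, so (6) still holds.

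Call a usable configuration *calm* if every rim vertex at time $t_k-y$, for $h-1\le y\le2\sigma+1$, is $x$-quiet with $q^{-x}=y/3$. By (3), the probability of not being calm is at most

$$C|B|\sigma^{-149}+C|B|\sum_{y\ge h-1}(y/3)^{-150}\le\tfrac14 .$$

Two calm configurations that agree on $S$ and have the same syndrome on $Y_k$ lie in the same class. Indeed, a central component with an attachment before $t_k-h$ ends before $t_k-1$, so it contributes zero to $\phi_k$ by (4). All other edges counted by $\phi_k$ lie in $S$.

For a signed measure $\mu$ on configurations, define

$$\operatorname{Adv}(\mu)=\sum_{\text{syndromes on }Y_k}\big|\mu(\text{one class})-\mu(\text{the other class})\big|.$$

This is a seminorm, and it equals $\mathbb E\chi_k$ for the true noise law $\mu$. By (S2), no bulk edge or lower-level alarm depends on $S$. Adding a fixed subset of $S$ to configurations therefore preserves usability, calmness and $\phi_k$. It permutes the pairs of classes, so it preserves $\operatorname{Adv}$.

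Let $\mu_0$ be the law with $S$ noiseless. Under $\mu_0$, the calm configurations of each syndrome lie in one class. Hence $\operatorname{Adv}(\mu_0)\ge\frac34-\frac14$.

A flip of probability $u$ is undone by convolution with the signed measure $((1-u)\delta_0-u\delta_1)/(1-2u)$, whose total variation is $1/(1-2u)$. Applying this on $S$ gives

$$\tfrac12\le\operatorname{Adv}(\mu_0)\le\operatorname{Adv}(\mu)\prod_{e\in S}\theta_e^{-1}.$$

With (6), this proves $\mathbb E\chi_k\ge\sigma^{-2}$.

The $\chi_k$ are independent. By (3) and Hoeffding's inequality, an alarm is marked with probability at most

$$C|B|q^{143r}+e^{-\sigma/2}\le q^{100r}.$$

This proves (A) at level $j$.

**Step 4: Proof of (N$_{j+1}$).** Let $\Gamma$ satisfy the hypothesis. It is a union of components of $G_j$ and level-$j$ alarms, so (N$_j$) handles lower-level clusters. Fix $B$ of level $j$. Short components in $\Gamma$ contribute evenly by (4).

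Call an attachment of $B$ *long* if its component in $G_j$ is not short. Its rim vertex then lies in a marked block. All rim vertices in a maximal run of marked blocks are connected in $G_{j+1}$. It therefore suffices to show that each such run in $\Gamma$ has an even number of long attachments in $D$.

The block before the run is unmarked for both configurations, so $\sum_k(\chi_k(E)+\chi_k(E'))>0$ there. It contains a window $k$ with $\chi_k(E)=\chi_k(E')=1$, and hence $\phi_k=0$. Likewise, $\phi_{k'}=0$ for a window in the block after the run. The syndromes agree on $Y_k$ and $Y_{k'}$ because these lie in the cylinders of the run's alarms.

Sum $\partial D=0$ over the vertices of $B$ between $t_k$ and $t_{k'}$. The result involves the internal edges crossing these two times and the attachments between them. The long ones among these attachments are exactly those of the run.

Every short component involved lies in the cylinders of the run's alarms, so it satisfies (4). Its number of $D$-attachments before $t_k$ is therefore even unless it has a central rim vertex. The same holds at $t_{k'}$. The internal edges and short components thus contribute $\phi_k+\phi_{k'}=0$ in total. So the number of long attachments in $D$ is even, which completes the induction.

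**Step 5: The decoder.** Put $x=d/(10K)$. By (S1), all elements are $x$-small. Call a configuration *good* if every healthy vertex is $x$-quiet. By (3), the true configuration fails to be good with probability at most $Cd^2Tq^{15d/K}$.

The decoder chooses any good configuration that matches the observed $Z$ detectors within distance $d/2$ of the vertical center line. Let $V$ contain the healthy sites in the left half and the clusters anchored there. The decoder uses the chosen configuration to predict the parity across the boundary of $V$.

Suppose that the true configuration is good, and let $D$ be its difference from the chosen one. By Step 1, any component that meets the boundary of $V$ stays within $d/5$ of the center line, cylinders included. Its $D$-edges have even degree at each healthy vertex. By (N$_j$) for large $j$, they also have even degree at each cluster. They therefore cross the boundary of $V$ an even number of times, and the prediction is correct. ∎

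### D. Failure beyond the Boundary

We give the decoder extra information, which can only help it. Reveal every flip except the readout flips of $Z$-measurement qubits and the $X$ flips on data qubits between rounds.

A flip of bias $\theta$ can be sampled as a fair coin with probability $1-\theta$, and as its likelier value otherwise. Call it *open* in the first case, and reveal which flips are open.

The sites and data qubits form a square lattice. A temporal edge at site $v$ is closed with probability $e^{-\xi_v}$. A spatial edge is open with probability at least $p/2\ge p^2$. Suppose that an open path joins the left and right sides. Flipping all its edges preserves the detectors and the probability of the faults, but changes the observable. Therefore

$$\varepsilon(d,T)\ge\tfrac12\Pr(\text{open left–right path}\mid\text{chip}).\tag{7}$$

**Lemma 5.** *Let $P$ be a self-avoiding path with at most $n$ sites. The probability that no open path above $P$ spans $T$ given time steps is at most*
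$$4Tp^{-4n}\exp\Big(-\sum_{v\in P}\xi_v\Big).$$

*Proof.* Keep the sites $v_1,\dots,v_m$ with $h_i=e^{-\xi_{v_i}}\le1/2$. If there are none, the bound is trivial. Join consecutive kept sites by a *rung* whenever all spatial edges between them are open. After thinning, the rung probabilities satisfy $g_i<1$ and $\prod g_i\ge p^{2n}$.

Put $f_i=g_i/(2-g_i)$, and consider the Ising transfer matrix

$$M=UW,\qquad U=\prod_{i<m}(1+f_iZ_iZ_{i+1}),\qquad W=\prod_i(1+h_iX_i).$$

Its random-cluster model has edge parameters $g_i$ and $1-h_i$. That model is stochastically dominated by independent percolation with the same parameters [20].

Let $\Lambda_0$ be the largest eigenvalue of $M$, and let $\Lambda_1$ be its largest eigenvalue on vectors odd under $\prod X_i$. Let $P_T$ be the probability of spanning $T$ steps.

On a strip of $kT$ steps, the odd eigenvector gives two odd functions of the end rows with correlation at least $c'(\Lambda_1/\Lambda_0)^{kT}$. By the Edwards–Sokal coupling [20], this correlation is at most $C'$ times the spanning probability, hence at most $C'P_T^k$. Here $c',C'$ do not depend on $k$. Letting $k\to\infty$ gives $P_T\ge(\Lambda_1/\Lambda_0)^T$.

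To bound this ratio, set $\alpha_i=X_1\cdots X_{i-1}Z_i$ and $\alpha_i'=X_i\alpha_i$. These operators anticommute pairwise, with $\alpha_i^2=1$ and $\alpha_i'^2=-1$. Direct multiplication gives

$$W(\alpha_i-h_i\alpha_i')=(\alpha_i+h_i\alpha_i')W,\qquad U(\alpha_{i+1}+f_i\alpha_i')=(\alpha_{i+1}-f_i\alpha_i')U.$$

Also, $U$ commutes with $\alpha_1$ and $\alpha_m'$. Define $u_1=1$, $u_{i+1}=u_ih_i/f_i$ and $\zeta=u_mh_m$. Then $\Psi=\sum_iu_i(\alpha_i-h_i\alpha_i')$ satisfies

$$M\Psi=(\Psi+2\zeta\alpha_m')M.$$

In the inner product $\langle\cdot,W\cdot\rangle$, the matrix $M$ is positive and $\Psi$ is self-adjoint. Moreover, $\Psi^2=\sum u_i^2(1-h_i^2)\ge3/4$, and $\alpha_m'$ has norm $\sqrt{(1+h_m)/(1-h_m)}\le\sqrt3$.

Apply the identity to an even top eigenvector of $M$. Its image under $\Psi$ is odd, so $\Lambda_1/\Lambda_0\ge1-4\zeta$. Hence $1-P_T\le4T\zeta$. Finally,

$$\zeta=\frac{\prod h_i}{\prod f_i}\le4^np^{-2n}e^{-\sum\xi_v}\le p^{-4n}e^{-\sum\xi_v}.\qquad∎$$

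**Proposition 6.** *There are absolute constants $c_3,C_3>0$ with the following property. Suppose that, for some $n$ and with probability at least $1-c_3$, an $n\times n$ square of the site lattice contains a self-avoiding path of at most $2n$ sites with $\sum\xi_v\ge C_3n\log(1/p)$. Then the conclusion of Theorem 1(b) holds with $T_0=p^{-C_3n}$.*

*Proof.* Tile the patch with cells of side between $Cn$ and $2Cn$, each containing such a square. Choose a qualifying path in each cell that has one.

The paths in adjacent cells lie in a connected set of at most $An$ spatial edges, where $A$ is absolute. The same holds for a path and an adjacent side of the patch. In each time layer, such a set is entirely open with probability at least $p^{2An}$.

Take $T=\lceil p^{-A'n}\rceil$ with $A'$ sufficiently large. Each such set is then entirely open at some time, except with probability $c_3$. If $C_3$ is large compared with $A'$, Lemma 5 gives an open path spanning all $T$ steps above each chosen path, again except with probability $c_3$. An entirely open connecting set joins these spanning paths.

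Call a cell bad if one of its requirements fails. Bad cells have probability at most $10c_3$ and bounded range of dependence. For small $c_3$, a union bound over paths of cells shows that they block a left–right crossing with probability tending to zero. The same crossing serves every longer experiment. Equation (7) and $\varepsilon\le1/2$ finish the proof. ∎

*Proof of Theorem 1(b).* Truncate $\xi$ at a finite value so that its size remains at least $\frac12C_0\log(1/p)$. Let $L_n$ be the greatest sum of these weights along an up-right path across an $n\times n$ square.

For bounded independent and identically distributed weights $Y$, the ratio $L_n/n$ converges in probability by superadditivity. Theorem 2 of [12] shows that the limit is at least $c\|Y\|$. For large $C_0$ and $n$, Proposition 6 therefore applies. ∎

## V. Case Studies and Analysis

In Cases 1, 2 and 4, each qubit has rate $p\le0.05$ with probability $1-\rho$, where $0<\rho\le c_0$. Otherwise its rate is drawn from a law $\nu$ on $[0.05,0.75]$, the range of defects studied in [1]. Write $\xi_\nu$ for the blindness under $\nu$. Then

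$$\sqrt\rho\,\|\xi_\nu\|\le\|\xi\|\le Cp+\sqrt\rho\,\|\xi_\nu\|.\tag{8}$$

### A. Case 1: Homogeneous Noise with Outlier Defects

Let every defect have rate $0.75$. Then $\xi_\nu=\log2$, and Theorem 1(a) gives $\varepsilon(d,T)\le Tp^{c_0d}$ for small $p$. The $Z$-memory tolerates $\Theta(d^2)$ such qubits, including the clusters that they form by chance. Defective data qubits may have any rates in $[0,0.75]$, since they do not enter $\xi$.

### B. Case 2: Nearly Blind Measurement Qubits

Let every defect have blindness $\xi_0\in(0,\infty]$, and fix $T\ge3$ and small $p$. As $d\to\infty$,

$$\varepsilon(d,T)\longrightarrow\begin{cases}0&\text{if }\min(\xi_0,\log T)\le c\rho^{-1/2}\log(1/p),\\[2pt]1/2&\text{if }\min(\xi_0,\log T)\ge C\rho^{-1/2}\log(1/p),\end{cases}$$

in probability. The first line is Theorem 1(a). The second is Proposition 6, with $n=\lceil C/\sqrt\rho\rceil$ and a path consisting of one defect.

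For long storage, the BAD is therefore

$$|1-2p_{\text{defect}}|=p^{\Theta(1/\sqrt\rho)} .$$

At $p_{\text{defect}}=1/2$, an arbitrarily large code has lifetime $p^{-\Theta(1/\sqrt\rho)}$.

### C. Case 3: Heterogeneous (Gaussian) Noise

Draw the rates from a Gaussian with small mean $p_\mu$ and deviation $p_\sigma\le p_\mu$, conditioned on $[0,3/4]$. Then $\Pr(p_i>Cp_\mu)\le c_0$. The density is at most one on $[1/4,3/4]$, so $\xi$ has an exponential tail and $\|\xi\|\le C$.

Theorem 1(a) gives $\varepsilon(d,T)\le T(Cp_\mu)^{c_0d}$. This has the homogeneous form, with constants independent of $p_\sigma$. It persists when a small density of the outliers from Case 1 is added.

### D. Case 4: An Arbitrary Distribution of Defects

Let $p_{\rm th}$ be the supremum of those $p_0\in[0,0.05]$ for which $\varepsilon(d,d)\to0$ in probability whenever $0<p<p_0$. Theorem 1 and (8) give the full criterion.

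**Corollary 7.** *The threshold is positive if and only if $\|\xi_\nu\|<\infty$. In that case, with absolute implied constants,*

$$\log(1/p_{\rm th})=\Theta\big(1+\sqrt\rho\,\|\xi_\nu\|\big).$$

For example, suppose that $\Pr(\xi_\nu>t)$ is of order $t^{-2}(\log t)^{-b}$. A threshold then exists exactly when $b>3/2$. For $1<b\le3/2$ there is none, although $\xi_\nu$ has finite variance and no measurement qubit is completely blind.

## VI. Discussion

At low defect density, the existence of a threshold depends on how little information the worst checks provide. A nearly blind check hides the end of an error string for a long time. Faults from widely separated rounds can then combine into one logical error. Case 2 also shows why short experiments miss this effect: $T$ rounds expose blindness only up to order $\log T$.

No average of a bounded function of the rates can decide exactly whether a static chip has a threshold. Moving an arbitrarily small probability mass to rate $1/2$ barely changes the mean, variance or average entropy, but it removes the threshold. This limits the scope of the approximate entropy criterion in [5] for static noise.

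We have treated the $Z$-memory, as in [1]. The same proofs apply to the $X$-memory, with $|1-2p_i|\,|1-4p_i/3|$ in place of $|1-2p_i|$ to account for the Hadamard gates. In particular, an $X$-measurement qubit at rate $0.75$ is blind. Protecting both bases requires the condition for both types of check.

## VII. Future Work

Our constants are unoptimized, so the results give scaling laws rather than numerical hardware targets. The decoder knows the error rates, and we have not shown that it is efficient. It remains open whether minimum-weight matching attains the same boundary. Larger defect densities and spatially correlated fabrication errors are also natural next cases.

## VIII. Conclusion

The unmodified SC can retain a constant density of severely defective qubits. At small density, it has a threshold exactly when the blindness of its measurement qubits satisfies one integral condition. The same integral sets the scale of that threshold. When it diverges, increasing the code distance cannot provide arbitrarily long storage.

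## IX. Declarations

**Data availability.** All results are analytical. No simulations were run and no data were generated.
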